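\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\D}{\Delta}
\newcommand{\FD}{\mathcal F(\Delta)}
\newcommand{\LL}{\mathcal L}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Jw}{J(\Delta,w)}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\height}{ht}

\begin{document}
\title{Symbolic Powers and Valuated Matroids}
\author{Claude}
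\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $J$ be an intersection of arbitrary powers of incomparable monomial primes. We prove that all the symbolic powers of $J$ are Cohen-Macaulay if and only if $S/J^{(m)}$ satisfies $(S_2)$ for one $m\geq 3$, if and only if the primes satisfy a connectedness condition and the exponents satisfy explicit exchange inequalities. Every valuated matroid gives such an ideal. We also characterize the ideals $J$, Stanley-Reisner ideals included, whose symbolic powers are all sequentially Cohen-Macaulay.
\end{abstract}

\section{Introduction}

Let $S$ be the polynomial ring in $n$ variables over a field $K$, and let $\D$ be a simplicial complex on $n$ vertices. Varbaro \cite{Va} and Minh and Trung \cite{MT} discovered that matroids are exactly the complexes for which every symbolic power of the Stanley-Reisner ideal $I_\D$ is Cohen-Macaulay. Terai and Trung \cite[Theorem 3.6]{TT} then showed that Serre's condition $(S_2)$ for a single $S/I_\D^{(m)}$ with $m\geq 3$ already forces $\D$ to be a matroid. Further equivalent conditions have been added since: cleanness by Bandari and Soleyman Jahan \cite{BS}, vertex decomposability of the polarizations by Lyle and Mantero \cite{LM}, and Cohen-Macaulayness of the modules $I_\D^{(m)}/I_\D^{(m+1)}$ by H\`a and Minh \cite{HM}.

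In these theorems all the primes carry the same exponent. Writing $\wp_F=(x_i:i\in F)$ and giving each facet $F$ of $\D$ its own positive exponent $w(F)$, one obtains the ideals
\[\Jw=\bigcap_F\wp_F^{w(F)}\]
of Herzog, Hibi and Trung \cite{HHT}, about which less is known. Francisco \cite{Fr} decided which of them are Cohen-Macaulay in the case of tetrahedral curves, that is, of height $2$ in $4$ variables. Herzog, Takayama and Terai \cite{HTT} found the complexes for which every $w$ works. Mantero and Nguyen \cite{MN} treated the colon of a symbolic power of a matroid ideal by a square-free monomial. There is also a general criterion \cite[Theorem 1.6]{MT}, which requires one system of Diophantine inequalities to be unsolvable for each non-Cohen-Macaulay subcomplex generated by facets. So we ask:

\vspace{1mm}
{\it What replaces matroids when the exponents, or the heights, of the primes are allowed to vary?}
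\vspace{1mm}

We prove that {\it all the rings $S/\Jw^{(m)}$ are Cohen-Macaulay if and only if one of them, with $m\geq 3$, satisfies $(S_2)$, if and only if $\D$ is locally connected and $w$ satisfies certain exchange inequalities} (Theorem \ref{main}). The case $w=1$ is the theorem of Varbaro, Minh-Trung and Terai-Trung. It is somewhat surprising that the bound $3$ survives for all exponents, since no uniform bound exists for general monomial ideals \cite[Example 3.7]{HLTZ}.

The proof rests on a second result, Theorem \ref{general}, which allows primes of different heights. It says that {\it all the symbolic powers are sequentially Cohen-Macaulay if and only if the facets obey a local-global principle for linear optimization}, and it applies also to the integral closures of the powers of any monomial ideal. We single out two consequences. {\it Valuated matroids satisfy the conditions of Theorem \ref{main}, and nothing else does when the exponents are close to each other} (Corollary \ref{valuated}). {\it The edge ideals whose symbolic powers are all sequentially Cohen-Macaulay are described by three forbidden induced subgraphs} (Corollary \ref{graphs}).

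\section{The result}

We first fix the language, and then state and prove the two theorems.

\subsection{Definition of the basic objects}

Our references are Bruns and Herzog \cite{BH} for commutative algebra and Murota \cite{Mu} for valuated matroids.

Throughout, $K$ is any field, $S=K[x_1,\ldots,x_n]$, $\mm=(x_1,\ldots,x_n)$ and $[n]=\{1,\ldots,n\}$. We view vectors $\alpha\in\RR^n$ as functions on $[n]$ and set $\alpha(F)=\sum_{i\in F}\alpha(i)$. We write $F-x+y$ for $(F\setminus\{x\})\cup\{y\}$.

A {\it weighted complex} $(\D,w)$ consists of a simplicial complex $\D$ on $[n]$ with at least one vertex and a function $w:\FD\to\NN_{\geq1}$ on its set of facets. We put $w(H)=0$ if $H$ is not a facet. The symbolic powers of $\Jw$ are
\[\Jw^{(m)}=\bigcap_{F\in\FD}\wp_F^{mw(F)}=(x^\alpha:\ \alpha(F)\geq mw(F)\mbox{ for all }F\in\FD).\]
Every nonzero Stanley-Reisner ideal is of this type: $I_\D=J(\D^c,1)$, where the facets of $\D^c$ are the complements of those of $\D$. By matroid duality, $\D^c$ is a matroid exactly when $\D$ is.

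Two facets $F,H$ of the same cardinality are {\it adjacent} if $|H\setminus F|=1$. We call $\D$ {\it locally connected} if it is pure and any two facets $F,G$ are joined by a sequence of facets contained in $F\cup G$ in which consecutive terms are adjacent.

Let $\D$ be pure, and let $(F,G)$ be an ordered pair of facets with $F\setminus G=\{i,i'\}$ and $G\setminus F=\{j,j'\}$ of cardinality two. For $s\in[0,w(F)]$ define a function $\alpha_s$ on $F\cup G$ as follows. It is zero on $F\cap G$, its values at $i$ and $i'$ are $s$ and $w(F)-s$, and
\[\alpha_s(y)=\max\Big\{0,\ \max_{x\in F}\big(w(F-x+y)-w(F)+\alpha_s(x)\big)\Big\}\qquad\mbox{for }y=j,j'.\]
Thus $\alpha_s(F)=w(F)$, and $\alpha_s(j),\alpha_s(j')$ are the least nonnegative values for which $\alpha_s(H)\geq w(H)$ for all the facets $H\subseteq F\cup G$ adjacent to $F$.

\vspace{1mm}
{\it Exchange inequalities.} For every such pair $(F,G)$ and every $s\in\frac12\ZZ\cap[0,w(F)]$,
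\[w(G)\leq\alpha_s(j)+\alpha_s(j').\]

As a function of $s$, each $\alpha_s(y)$ is a maximum of affine functions with integer constant term and slope $0$ or $\pm1$. Hence it is affine between consecutive points of $\frac12\ZZ$. So these finitely many inequalities imply the same ones for all real $s\in[0,w(F)]$.

Following Dress and Wenzel \cite{DW}, $(\D,w)$ is a {\it valuated matroid} if for all facets $F,G$ and all $i\in F\setminus G$ there is $j\in G\setminus F$ such that $F-i+j$ and $G-j+i$ are facets and
\[w(F)+w(G)\leq w(F-i+j)+w(G-j+i).\]
In this case $\D$ is a matroid, and for constant $w$ nothing more is required.

For the second theorem we need a wider setting. A {\it system} is a finite nonempty set $\LL$ of nonzero linear forms on $\RR^n$ with nonnegative rational coefficients. The {\it support} $F_\ell\subseteq[n]$ of $\ell\in\LL$ is the set of the indices of its nonzero coefficients, and $\LL_{\leq d}=\{\ell\in\LL:|F_\ell|\leq d\}$. An {\it $m$-cover} is a vector $\alpha\in\NN^n$ with $\ell(\alpha)\geq m$ for all $\ell\in\LL$, and
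\[J_m(\LL)=(x^\alpha:\ \alpha\mbox{ is an $m$-cover}),\qquad J_m(\emptyset)=S.\]
For $m\geq1$ this is the intersection of the $\wp_{F_\ell}$-primary ideals $J_m(\{\ell\})$. The system is {\it irredundant} if for each $\ell\in\LL$ there is $\gamma\in\RR^n_{\geq0}$ with $\ell(\gamma)<h(\gamma)$ for all $h\in\LL\setminus\{\ell\}$. A form without such a $\gamma$ can be discarded without changing the ideals, so irredundancy is no restriction. There are two main examples.
\begin{itemize}
\item The forms $\ell_F(\alpha)=\alpha(F)/w(F)$, for $F\in\FD$, make an irredundant system $\LL(\D,w)$, whose ideals are the $\Jw^{(m)}$.
\item If $I_1,\ldots,I_r$ are nonzero proper monomial ideals, the inequalities defining their Newton polyhedra make a system whose ideals are $\overline{I_1^m}\cap\cdots\cap\overline{I_r^m}$.
\end{itemize}
A form $h\in\LL\setminus\{\ell\}$ is a {\it neighbour} of $\ell$ if $|F_h|\leq|F_\ell|$ and $|F_h\setminus F_\ell|\leq1$. In $\LL(\D,w)$, the neighbours of $\ell_F$ are the $\ell_H$ with $|H\setminus F|=1$.

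\vspace{1mm}
{\it Local-global property.} For all $\ell\in\LL$ and $\alpha\in\RR^n_{\geq0}$: if $\ell(\alpha)\leq h(\alpha)$ for every neighbour $h$ of $\ell$, then $\ell(\alpha)\leq g(\alpha)$ for every $g\in\LL$ with $|F_g|\leq|F_\ell|$.
\vspace{1mm}

This definition is modelled on the classical fact that a basis of a (valuated) matroid is optimal as soon as no single exchange improves it, see \cite{Mu}.

Finally, let $M$ be a finitely generated graded $S$-module and $D_k$ its largest submodule of dimension at most $k$. Then $M$ is {\it sequentially Cohen-Macaulay} if each $D_k/D_{k-1}$ is zero or Cohen-Macaulay. It is {\it clean} if it has a finite filtration with factors of the form $S/\wp$, where $\wp$ is a minimal prime of $M$. We will use Hartshorne's theorem \cite{Ha}: a catenary noetherian local ring satisfying $(S_2)$ is equidimensional, and its spectrum is connected in codimension one.

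\subsection{Statement and proof}

\begin{thm}\label{main}
For a weighted complex $(\D,w)$ the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $S/\Jw^{(m)}$ is Cohen-Macaulay for every $m\geq1$;
\item[\rm(b)] $S/\Jw^{(m)}$ satisfies $(S_2)$ for some $m\geq3$;
\item[\rm(c)] $\D$ is locally connected and $w$ satisfies the exchange inequalities.
\end{enumerate}
When they hold, all the rings $S/\Jw^{(m)}$ are clean.
\end{thm}

\begin{thm}\label{general}
Let $\LL$ be an irredundant system.
\begin{enumerate}
\item[\rm(1)] $S/J_m(\LL)$ is sequentially Cohen-Macaulay for every $m\geq1$ if and only if it is so for infinitely many $m$, if and only if $\LL$ has the local-global property.
\item[\rm(2)] $S/J_m(\LL)$ is Cohen-Macaulay for every $m\geq1$ if and only if it satisfies $(S_2)$ for infinitely many $m$, if and only if $\LL$ has the local-global property and all its supports have the same cardinality. In this case all the rings $S/J_m(\LL)$ are clean.
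\end{enumerate}
\end{thm}

\begin{remark}
It follows that none of these conditions depends on $K$. The number $3$ in Theorem \ref{main} cannot be lowered, even for $w=1$: the Stanley-Reisner ideal of the pentagon has a Cohen-Macaulay second symbolic power, and the pentagon is not a matroid \cite{MT}.
\end{remark}

We begin with an upper bound for the projective dimension. The idea of obtaining it from the dimension of a special fiber, estimated by counting covers, is Varbaro's \cite{Va}.

\begin{prop}\label{upper}
If $\LL=\LL_{\leq d}$ has the local-global property, then $\pd S/J_m(\LL)\leq d$ for every $m\geq1$.
\end{prop}

\begin{proof}
The algebra $A=\bigoplus_{m\geq0}J_m(\LL)t^m\subseteq S[t]$ is the semigroup ring of the lattice points in a rational polyhedral cone of dimension $n+1$. So it is a finitely generated normal domain, and it is Cohen-Macaulay by Hochster's theorem \cite[Theorem 6.3.5]{BH}. We claim that $\bar A=A/\mm A$ has dimension at most $d$.

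Let $m\geq1$. Call an $m$-cover $\alpha$ {\it tight} if for each $j$ with $\alpha(j)>0$ there is $g\in\LL$ with $j\in F_g$ and $g(\alpha)=m$. If this fails at $j$, and $e_j$ is the $j$th unit vector, then $k\alpha-e_j$ is a $km$-cover for $k\gg0$. In that case $x^\alpha t^m$ is nilpotent in $\bar A$. So the tight $m$-covers span the degree $m$ part of $\bar A_{\rm red}$, and it suffices to show that their number is $O(m^{d-1})$.

Let $\alpha$ be a tight $m$-cover. Among the forms with $\ell(\alpha)=m$ choose one whose support $F$ has the largest cardinality. Define $\alpha'\in\RR^n_{\geq0}$ as follows. It agrees with $\alpha$ on $F$. For $j\notin F$, the value $\alpha'(j)$ is the least nonnegative real number such that $h(\alpha')\geq m$ for all the neighbours $h$ of $\ell$ with $F_h\setminus F=\{j\}$. Then $\alpha'\leq\alpha$, and $h(\alpha')\geq m=\ell(\alpha')$ for every neighbour $h$ of $\ell$. By the local-global property, $g(\alpha')\geq m$ whenever $|F_g|\leq|F|$.

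Suppose $\alpha'(j)<\alpha(j)$ for some $j$. Tightness gives a form $g$ with $j\in F_g$ and $g(\alpha)=m$. Then $|F_g|\leq|F|$ and $g(\alpha')<m$, a contradiction. Hence $\alpha=\alpha'$, so $\alpha$ is determined by $\ell$ and by its restriction to $F$. Since $\ell(\alpha)=m$, there are $O(m^{|F|-1})$ possible restrictions. The claim follows.

Now $\grade(\mm A)=\height(\mm A)\geq n+1-d$. Therefore $\bigoplus_mH^k_\mm(J_m(\LL))=H^k_{\mm A}(A)=0$ for $k\leq n-d$. So $\depth J_m(\LL)\geq n+1-d$, and the Auslander-Buchsbaum formula concludes the proof.
\end{proof}

The next lemma gives a bound in the opposite direction. It amounts to finding a disconnected degree complex in the sense of Takayama \cite{Ta} and Minh and Trung \cite{MT}; we give a direct argument.

\begin{lemma}\label{lower}
Let $\ell\neq g$ be forms of a system $\LL$ with $|F_g|\leq|F_\ell|=d$. Suppose that some $\beta\in\NN^n$ satisfies $\ell(\beta)<m$, $g(\beta)<m$, and $h(\beta)\geq m$ for every neighbour $h$ of $\ell$. Then $S/J_m(\LL_{\leq d})$ has projective dimension greater than $d$ and does not satisfy $(S_2)$.
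\end{lemma}

\begin{proof}
Set $J=J_m(\LL_{\leq d})$, $F=F_\ell$ and $V=\{h\in\LL_{\leq d}\setminus\{\ell\}:h(\beta)<m\}$. We may replace $g$ by an element of $V$ for which $E=F\cup F_g$ is minimal under inclusion. As $g$ is not a neighbour of $\ell$, we have $|E|\geq d+2$. By minimality, every $h\in V$ with $F_h\subseteq E$ satisfies $F_h\supseteq E\setminus F$.

Let $R$ be the quotient of $K[x_i:i\in E]$ by the ideal obtained from $J$ by setting the other variables equal to $1$, and let $u=\prod_{i\in E}x_i^{\beta(i)}$. For $T\subseteq E$, the component of $R[x_i^{-1}:i\in T]$ in the multidegree of $u$ is spanned by $u$. It is nonzero exactly when $F_h\subseteq E\setminus T$ for some $h\in V\cup\{\ell\}$.

In the \v Cech complex of $R$ consider $c=(c_i)\in\bigoplus_{i\in E}R_{x_i}$, where $c_i=0$ for $i\in F$ and $c_j=u$ for $j\in E\setminus F$. This is a cocycle, because $u=0$ in $R_{x_ix_j}$ for all $i\in F$ and $j\in E\setminus F$. Suppose that it is the coboundary of $\lambda u$ with $\lambda\in K$. For $j\in E\setminus F$ we have $u\neq0$ in $R_{x_j}$, so $\lambda=1$. For $i$ in the nonempty set $E\setminus F_g\subseteq F$ we have $u\neq0$ in $R_{x_i}$, so $\lambda=0$. This contradiction shows that $\depth R\leq1$.

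After inverting the variables outside $E$, the ring $S/J$ becomes a Laurent polynomial ring over $R$. So $(S/J)_{\wp_E}$ has depth at most $1$. Its dimension is at least $|E|-d\geq2$, and its projective dimension is at least $|E|-1>d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Fix $m$ and write $J_{\leq d}=J_m(\LL_{\leq d})$. For the module $S/J_m(\LL)$, the factor $D_{n-d}/D_{n-d-1}$ is the first term of the exact sequence
\[0\longrightarrow J_{\leq d-1}/J_{\leq d}\longrightarrow S/J_{\leq d}\longrightarrow S/J_{\leq d-1}\longrightarrow0.\]
This factor is zero or Cohen-Macaulay if and only if its projective dimension is at most $d$. The sequences then show that
\begin{equation}\label{scm}
S/J_m(\LL)\mbox{ is sequentially Cohen-Macaulay}\iff\pd S/J_{\leq d}\leq d\mbox{ for all }d.
\end{equation}

{\it Part (1).} The local-global property passes from $\LL$ to each nonempty $\LL_{\leq d}$. So, if it holds, Proposition \ref{upper} and (\ref{scm}) show that every $S/J_m(\LL)$ is sequentially Cohen-Macaulay.

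Suppose that it fails for $\ell$, $g$ and $\alpha$. Let $\gamma$ be the vector given by irredundancy for $\ell$. Adding a small multiple of $\gamma$ to $\alpha$ and rescaling, we may assume that $g(\alpha)<\ell(\alpha)<1$ and that $h(\alpha)>1$ for every neighbour $h$ of $\ell$. For all $m\gg0$, Lemma \ref{lower} applies to $\beta=\lfloor m\alpha\rfloor$. By (\ref{scm}), $S/J_m(\LL)$ is then not sequentially Cohen-Macaulay.

\vspace{1mm}
{\it Part (2).} If the property holds and all the supports have cardinality $d$, then $J_m(\LL)$ has height $d$, and it is Cohen-Macaulay by Proposition \ref{upper}.

Conversely, assume $(S_2)$ for infinitely many $m$. Given $\ell$, rescale its vector $\gamma$ so that $\ell(\gamma)<1<h(\gamma)$ for all $h\neq\ell$. For $m\gg0$ the ideal $J_m(\LL):x^{\lfloor m\gamma\rfloor}$ is $\wp_{F_\ell}$-primary, so $\wp_{F_\ell}$ is associated to $J_m(\LL)$. Since $(S_2)$ excludes embedded primes and implies equidimensionality, all the supports have the same cardinality $d$, and $\LL=\LL_{\leq d}$. If the local-global property failed, Lemma \ref{lower}, applied as in Part (1), would exclude $(S_2)$ for all $m\gg0$.

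\vspace{1mm}
{\it Cleanness.} Let $N$ be a common denominator of the coefficients of the forms. Choose $\varepsilon\in\RR^n_{>0}$ such that $\ell(\varepsilon)<1/N$ for all $\ell$ and $1,\varepsilon(1),\ldots,\varepsilon(n)$ are linearly independent over $\QQ$. For $\alpha\in\NN^n$ set $\nu(\alpha)=\min_{\ell}\ell(\alpha+\varepsilon)$, so that $\alpha$ is an $m$-cover if and only if $\nu(\alpha)\geq m$. Let $t_1<\cdots<t_r$ be the values of $\nu$ below $m$, let $t_{r+1}=m$, and put $I_k=(x^\alpha:\nu(\alpha)\geq t_k)$. These ideals decrease from $S$ to $J_m(\LL)$.

Fix $k\leq r$. There is a unique $\ell$ with $t_k\in\QQ+\ell(\varepsilon)$. If $\nu(\alpha)=t_k$, then the minimum is attained only at $\ell$, so $\wp_{F_\ell}$ annihilates $I_k/I_{k+1}$. By the local-global property, $\nu(\alpha)=t_k$ if and only if $\ell(\alpha+\varepsilon)=t_k$ and $h(\alpha+\varepsilon)\geq t_k$ for all the neighbours $h$ of $\ell$. These conditions allow finitely many restrictions of $\alpha$ to $F_\ell$, and for each of them they just impose a separate lower bound on every other coordinate. So $I_k/I_{k+1}$ is a finite direct sum of shifted copies of $S/\wp_{F_\ell}$. As $\wp_{F_\ell}$ is a minimal prime of $J_m(\LL)$, we are done.
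\end{proof}

Two more lemmas are needed for Theorem \ref{main}. The first reduces the local-global property to pairs of facets which differ in two vertices. It plays the role of the theorem of Terai and Trung \cite{TT} that a connected complex of dimension at least $2$ is a matroid if its vertex links are.

For a pure $\D$, call an ordered pair of facets $(F,G)$ {\it bad} if there is $\alpha\in\RR^n_{\geq0}$ such that $\ell_G(\alpha)<\ell_F(\alpha)$, while $\ell_F(\alpha)\leq\ell_H(\alpha)$ for every facet $H\subseteq F\cup G$ adjacent to $F$.

\begin{lemma}\label{nobad}
If $(\D,w)$ satisfies condition {\rm(c)} of Theorem \ref{main}, then there are no bad pairs. In particular $\LL(\D,w)$ has the local-global property.
\end{lemma}

\begin{proof}
Let $d$ be the cardinality of the facets. Suppose that $(F,G)$ is bad, with vector $\alpha$ and with $E=F\cup G$ of least possible cardinality. The facets $F$ and $G$ are distinct and not adjacent, so $|E|\geq d+2$.

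Assume first that $|E|=d+2$, and write $F\setminus G=\{i,i'\}$, $G\setminus F=\{j,j'\}$. After rescaling, $\alpha(F)=w(F)$, $\alpha(G)<w(G)$, and $\alpha(H)\geq w(H)$ for the facets $H\subseteq E$ adjacent to $F$. Add $\alpha(F\cap G)/2$ to each of the values at $i,i',j,j'$, and then set $\alpha$ equal to zero on $F\cap G$. Every $d$-subset $H$ of $E$ contains at least two of those four vertices, so $\alpha(H)$ does not decrease. The sums $\alpha(F)$ and $\alpha(G)$ do not change. Now $\alpha$ agrees on $F$ with $\alpha_s$, where $s=\alpha(i)$, and so $\alpha\geq\alpha_s$ on $E$. Thus $\alpha_s(j)+\alpha_s(j')\leq\alpha(G)<w(G)$, against the exchange inequalities.

Assume now that $|E|\geq d+3$. Increasing $\alpha$ slightly on $G\setminus F$, we make all the inequalities in the definition of a bad pair strict. After a further small perturbation, the numbers $\ell_H(\alpha)$ for the facets $H\subseteq E$ are distinct. List these facets as $H_1,\ldots,H_r$ by increasing value, and let $\Gamma_k$ be the adjacency graph on $H_1,\ldots,H_k$.

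We claim that {\it two vertices $H,H'$ of $\Gamma_k$ with $H\cup H'\neq E$ lie in the same component of $\Gamma_k$.} Let $H_p$ be the first facet contained in $H\cup H'$, and let $H_q$ be any other facet contained in it. By the minimality of $E$, the pair $(H_q,H_p)$ is not bad. So $H_q$ is adjacent to an earlier facet contained in $H\cup H'$. Iterating, we connect both $H$ and $H'$ to $H_p$ inside $\Gamma_k$, which proves the claim.

If two vertices $H,H'$ of $\Gamma_k$ are both adjacent to $H_{k+1}$, then $|H\cup H'|\leq d+2<|E|$, so they already lie in the same component. Hence distinct components of $\Gamma_k$ never merge in $\Gamma_{k+1}$. But if $F=H_k$, then $F$ is an isolated vertex of $\Gamma_k$ and $G$ is another vertex of $\Gamma_k$. Therefore $F$ and $G$ lie in different components of $\Gamma_r$, and $\D$ is not locally connected, a contradiction.
\end{proof}

The second lemma is a rounding argument, and it is the source of the number $3$.

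\begin{lemma}\label{rounding}
If $\D$ is pure and an exchange inequality fails, then $S/\Jw^{(m)}$ does not satisfy $(S_2)$ for any $m\geq3$.
\end{lemma}

\begin{proof}
Let the inequality fail for $(F,G)$ and $s\in\frac12\ZZ$. Put $E=F\cup G$ and $\alpha=\alpha_s$. The values of $\alpha$ lie in $\frac12\ZZ$, and
\[\alpha(F)=w(F),\qquad\alpha(G)<w(G),\qquad\alpha(H)\geq w(H)\]
for all the facets $H\subseteq E$ adjacent to $F$. We construct a vector $\beta$ to which Lemma \ref{lower} applies.

Outside $E$ let $\beta$ be $m\cdot\max w$, so that $\beta(H)\geq mw(H)$ for every facet $H\not\subseteq E$. On $F\cap G$ let $\beta$ be zero. Choose natural numbers $\beta(i)\leq m\alpha(i)$ and $\beta(i')\leq m\alpha(i')$ with sum $mw(F)-1$: round both bounds down if they are not integers, and otherwise subtract $1$ from a positive one. Then $\beta(F)<mw(F)$, and
\begin{equation}\label{loss}
\beta(T)\geq m\alpha(T)-1\qquad\mbox{for all }T\subseteq F.
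\end{equation}
It remains to define $\beta(j)$ and $\beta(j')$.

\vspace{1mm}
{\it Case 1: some facet $G'\subseteq E$ has $\alpha(G')\leq w(G')-1$.} Set $\beta(y)=\lfloor m\alpha(y)\rfloor+1$ for $y=j,j'$. Then
\[\beta(G')\leq m\alpha(G')+2\leq mw(G')-m+2<mw(G').\]
A facet $H\subseteq E$ adjacent to $F$ contains $j$ or $j'$. So (\ref{loss}) gives $\beta(H)>m\alpha(H)-1\geq mw(H)-1$, that is, $\beta(H)\geq mw(H)$. Lemma \ref{lower} applies with $\ell=\ell_F$ and $g=\ell_{G'}$.

\vspace{1mm}
{\it Case 2: every facet $H\subseteq E$ has $\alpha(H)\geq w(H)-\frac12$.} Then $\alpha(j)+\alpha(j')=w(G)-\frac12$, and we may assume $\alpha(j)\notin\ZZ$ and $\alpha(j')\in\ZZ$. By the definition of $\alpha_s$, this forces $\alpha(i),\alpha(i')\notin\ZZ$. Set $\beta(j)=\lfloor m\alpha(j)\rfloor+1$ and $\beta(j')=m\alpha(j')$. Since $m\geq3$,
\[\beta(G)=mw(G)-\lceil m/2\rceil+1<mw(G).\]
This time we look at the facets $H\subseteq E$ adjacent to $G$. Write $H=G-y+x$ with $x\in\{i,i'\}$.

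If $y\neq j$, then $x$ and $j$ are the only vertices of $H$ where $\alpha$ is not an integer. So $\alpha(H)$ is an integer, and the assumption of Case 2 gives $\alpha(H)\geq w(H)$. As $j\in H$, we get $\beta(H)>m\alpha(H)-1$ from (\ref{loss}), and hence $\beta(H)\geq mw(H)$.

If $y=j$, then $H$ is also adjacent to $F$, and $\alpha(H)$ is not an integer. So $\alpha(H)\geq w(H)+\frac12$, and (\ref{loss}) gives $\beta(H)\geq m\alpha(H)-1\geq mw(H)$.

Thus Lemma \ref{lower} applies with $\ell=\ell_G$ and $g=\ell_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (c) implies (a) and cleanness by Lemma \ref{nobad} and Theorem \ref{general}(2). Clearly (a) implies (b). Assume (b). Hartshorne's theorem, applied to the localization at $\mm$, shows that $\D$ is pure. For two facets $F,G$, the minimal primes of the localization at $\wp_{F\cup G}$ correspond to the facets contained in $F\cup G$. So the same theorem shows that $\D$ is locally connected. The exchange inequalities hold by Lemma \ref{rounding}.
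\end{proof}

We close with two corollaries and some examples. The first corollary explains the title. For $w=1$ it gives back the matroid characterization of \cite{Va,MT,TT}.

\begin{corollary}\label{valuated}
Let $(\D,w)$ be a weighted complex.
\begin{enumerate}
\item[\rm(1)] If $(\D,w)$ is a valuated matroid, then $S/\Jw^{(m)}$ is Cohen-Macaulay for every $m\geq1$.
\item[\rm(2)] If $6\max w<7\min w$ on $\FD$ and $S/\Jw^{(m)}$ satisfies $(S_2)$ for some $m\geq3$, then $(\D,w)$ is a valuated matroid.
\end{enumerate}
In particular, for any integer $N\geq6\max w$, the pair $(\D,w)$ is a valuated matroid if and only if the single ideal $\bigcap_{F\in\FD}\wp_F^{3(w(F)+N)}$ is Cohen-Macaulay.
\end{corollary}

\begin{proof}
For a pair $(F,G)$ as in the exchange inequalities, write $s'=w(F)-s$ and $w_{xy}=w((F\cap G)\cup\{x,y\})$. Consider the condition
\begin{equation}\label{three}
w(F)+w(G)\leq\max\{w_{ij}+w_{i'j'},\ w_{ij'}+w_{i'j}\}.
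\end{equation}
Since $\alpha_s(y)\geq w_{iy}-s$ and $\alpha_s(y)\geq w_{i'y}-s'$, condition (\ref{three}) implies the exchange inequalities for $(F,G)$. A valuated matroid is locally connected and satisfies (\ref{three}), so (1) follows from Theorem \ref{main}.

For (2), we know that condition (c) holds. Let $U=\max w$ and $L=\min w$, and suppose that (\ref{three}) fails for some pair. Put
\[\rho=2U-w(F)-w(G)\geq0,\qquad\sigma=\frac{w_{ij}+w_{ij'}-w(G)}2,\qquad\sigma'=\frac{w_{i'j}+w_{i'j'}-w(G)}2.\]
The failure of (\ref{three}) gives $\sigma+\sigma'<w(F)$. Moreover $\rho\leq2(U-L)<L/3$ and $\sigma,\sigma'\leq U-L/2<2L/3$. So we can write $w(F)=s+s'$ with real numbers $s>\max\{\rho,\sigma\}$ and $s'>\max\{\rho,\sigma'\}$. By definition,
\[\alpha_s(y)\leq\max\{U-w(F),\ w_{iy}-s,\ w_{i'y}-s'\}\qquad\mbox{for }y=j,j'.\]
Choose one of the three terms for $j$ and one for $j'$. Their sum is always less than $w(G)$:
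\begin{itemize}
\item for the first term twice, because $2(U-L)<L$;
\item for the first term and another one, because $s,s'>\rho$;
\item for the second term twice or the third term twice, because $s>\sigma$ and $s'>\sigma'$;
\item for the second and the third term, because (\ref{three}) fails.
\end{itemize}
This contradicts the exchange inequalities, so (\ref{three}) holds for all pairs.

As $U<2L$, the two sets which realize the maximum in (\ref{three}) are both facets. So $(\D,1)$ also satisfies (\ref{three}), and by Lemma \ref{nobad} it has no bad pairs. Given any facets $F,G$ and $i\in F\setminus G$, the vector $\alpha=e_i$ then shows that $F-i+j$ is a facet for some $j\in G\setminus F$. Hence $\D$ is a matroid. Finally, the local exchange theorem \cite[Theorem 6.4]{Mu} says that a function on the bases of a matroid is a valuation as soon as the defining condition holds for the pairs with $|F\setminus G|=2$. This proves (2).

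The last assertion follows because adding a constant to $w$ does not affect the definition of a valuated matroid, and $6(U+N)<7(L+N)$.
\end{proof}

\begin{example}
Take a $d\times n$ matrix of rank $d$ whose entries are polynomials in one variable over any field, and let $p_F$ be its maximal minor on the columns $F$. The degrees of the nonzero minors form a valuated matroid \cite{DW}. So $\bigcap_{p_F\neq0}\wp_F^{1+\deg p_F}$ and all its symbolic powers are Cohen-Macaulay.

On the other hand, some bound on the exponents is needed in Corollary \ref{valuated}(2). Let
\[J=(x_1,x_2)\cap(x_1,x_3)^2\cap(x_1,x_4)^2\cap(x_3,x_4)^2.\]
The complex is locally connected, and only two ordered pairs have to be checked. For $(\{1,2\},\{3,4\})$ and $i=1$ we have $\alpha_s(3)+\alpha_s(4)=4-2s\geq2$ on $[0,1]$. For the opposite pair we have $\alpha_s(1)=\max\{s,2-s\}\geq1$. So all the symbolic powers of $J$ are Cohen-Macaulay, although the complex is not even a matroid.
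\end{example}

Rinaldo, Terai and Yoshida \cite{RTY} proved that the graphs whose edge ideal has all its symbolic powers Cohen-Macaulay are the disjoint unions of complete graphs, that is, the graphs with no induced path on three vertices. Theorem \ref{general} gives the sequential counterpart.

\begin{corollary}\label{graphs}
Let $I$ be the edge ideal of a graph on $[n]$ with at least one edge. Then $S/I^{(m)}$ is sequentially Cohen-Macaulay for all $m\geq1$ (equivalently, for infinitely many $m$) if and only if the graph contains none of the following as an induced subgraph: a path on four vertices, a $4$-cycle, a disjoint union of two paths on three vertices.
\end{corollary}

\begin{proof}
We have $I=J(\D,1)$, where the facets of $\D$ are the complements of the maximal independent sets. We show that both the local-global property of $\LL(\D,1)$ and the absence of the three subgraphs are equivalent to the following condition.

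\vspace{1mm}
$(*)$ {\it If $A,B$ are maximal independent sets with $|A|\leq|B|$, then no vertex of $B$ is joined to two vertices of $A$.}
\vspace{1mm}

Let $F,G$ be the complements of such $A,B$, so that $|G|\leq|F|$. Assume the local-global property and let $v\in B\setminus A$. Taking $\alpha=e_v$, we find a facet $H$ with $|H\setminus F|=1$ and $v\notin H$. Its complement is an independent set containing $v$ and all the vertices of $A$ but one. This gives $(*)$.

Conversely, assume $(*)$, and let $\alpha\in\RR^n_{\geq0}$ satisfy $\alpha(F)\leq\alpha(H)$ for all the facets $H$ with $|H\setminus F|\leq1$. Each vertex of $F\setminus G$ is joined to exactly one vertex of $A$, which lies in $G\setminus F$. So $F\setminus G$ is the disjoint union of the sets $D_j$, $j\in G\setminus F$, of its vertices joined to $j$. The set $(A\setminus\{j\})\cup D_j$ is independent, so $(F\setminus D_j)\cup\{j\}$ contains a facet. Hence $\alpha(D_j)\leq\alpha(j)$, and summing over $j$ gives $\alpha(F)\leq\alpha(G)$.

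Each of the three listed graphs has a bipartition in which both classes contain a vertex joined to two vertices of the other class. If one of them is an induced subgraph, extending its classes to maximal independent sets contradicts $(*)$. Suppose instead that none occurs. Let $A,B$ be any maximal independent sets such that some $v\in B$ is joined to two vertices of $A$. The graph induced on their symmetric difference is bipartite and has no isolated vertices. The exclusions make it a disjoint union of stars, of which at most one has more than one edge. That star is centered at $v$, so $|A|>|B|$. Hence $(*)$ holds.
\end{proof}

The last example shows that no analogue of the bound $3$ exists in Theorem \ref{general}(1), even for square-free ideals. A related late change of behaviour, at the seventh symbolic power, was found by Ficarra, Moradi and Muta \cite{FMM} for the Serre depth of complementary edge ideals.

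\begin{example}
Let $k\geq3$, $E=[2k-1]$, $u=2k$ and $v=2k+1=n$. Let the facets of $\D$ be $E$, $\{u,v\}$, and the sets $A\cup\{u\}$ and $A\cup\{v\}$ for all the $k$-subsets $A$ of $E$. We claim that $S/J(\D,1)^{(m)}$ is sequentially Cohen-Macaulay for all $m\leq n-3$, and is not for $m\gg0$.

The vector equal to $1$ on $E$ and to $k-1$ on $u$ and $v$ has sum $2k-2$ on $\{u,v\}$ and sum $2k-1$ on every other facet. So the local-global property fails at $\ell_E$, which gives the second assertion.

Now put $\theta=(2k-2)/(2k-1)$, and obtain $\LL$ from $\LL(\D,1)$ by dividing the form $\ell_{\{u,v\}}$ by $\theta$. If $\ell_E$ is at most its neighbours at $\alpha$, then $\alpha(u),\alpha(v)\geq\alpha(E\setminus A)$ for all $A$. Averaging over $A$ gives $\alpha(u)+\alpha(v)\geq\theta\alpha(E)$. If $\ell_{A\cup\{u\}}$ is at most its neighbours at $\alpha$, then $\alpha(u)\leq\alpha(v)$ and $A$ has the least sum among the $k$-subsets of $E$; the form supported on $\{u,v\}$ is itself a neighbour. The case of $A\cup\{v\}$ is symmetric, and there is nothing to check for $\{u,v\}$. So $\LL$ has the local-global property. For $m\leq2k-2$ we have $\lceil m\theta\rceil=m$, hence $J_m(\LL)=J(\D,1)^{(m)}$, and the first assertion follows.
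\end{example}

\begin{remark}
If $I=Q_1\cap\cdots\cap Q_r$ is the minimal primary decomposition of an unmixed monomial ideal, Theorem \ref{general} applies to the ideals $\bigcap_k\overline{Q_k^m}$. The integral closures cannot be omitted. For $1\leq i<j\leq4$, let $Q_{ij}=(x_i^4,x_i^3x_j,x_ix_j^3,x_j^4)$ if $\{i,j\}$ is $\{1,2\}$ or $\{3,4\}$, and $Q_{ij}=(x_i,x_j)^4$ otherwise. Put $I=\bigcap Q_{ij}$. For $m\geq2$ we have $Q_{ij}^m=(x_i,x_j)^{4m}$, so $I^{(m)}$ is Cohen-Macaulay. However $I:(x_1x_2x_3x_4)^2=(x_1,x_2)\cap(x_3,x_4)$. So $I$ has a disconnected degree complex of dimension one, and it is not Cohen-Macaulay by \cite[Theorem 1.6]{MT}.
\end{remark}

\end{document}
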